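\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{lmodern,mathtools,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\pack}{\chi^\star_\ell}

\title{The theorems of Brooks and Reed for list packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The list packing number $\pack(G)$ is the least $q$ such that any lists of size $q$ on the vertices of $G$ can be partitioned into $q$ proper list-colourings.
Cambie, Cames van Batenburg, Davies and Kang conjectured that it is at most $\Delta+1$, and asked what survives of Brooks' theorem.
We show that for large maximum degree $\Delta$ the theorem survives intact, together with both of Reed's strengthenings of it.
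If $\omega$ is the clique number, then $\pack\le\max\{\omega,\Delta-1\}$ and $\pack\le(1-c)(\Delta+1)+c\omega$ for an absolute constant $c>0$.
When $\omega$ is close to $\Delta$ we obtain the optimal value $c=1/2$.
\end{abstract}

\section{Introduction}

A $q$-list-assignment $L$ of a graph $G$ gives each vertex $v$ a set $L(v)$ of $q$ colours.
An \emph{$L$-packing} consists of $q$ proper colourings which between them give each vertex $v$ each colour of $L(v)$ exactly once.
The \emph{list packing number} $\pack(G)$, introduced by Cambie, Cames van Batenburg, Davies and Kang~\cite{CCDK1}, is the least $q$ for which every $q$-list-assignment has a packing.

For a single colouring, the bound $\Delta+1$ in terms of the maximum degree is trivial, and the theory begins below it with Brooks' theorem.
For packing there is no greedy argument to start from.
The central conjecture of~\cite{CCDK2} is that $\pack(G)\le\Delta+1$.
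It is verified there for $\Delta\le3$, and the bound $2\Delta-2$ is proved for $\Delta\ge4$.
Zhang~\cite{Zhang2} recently obtained $\Delta+o(\Delta)$, even for correspondence packing; see also~\cite{Zhang1} for complete graphs.
Going below $\Delta+1$ looked doubtful, because a cubic graph other than $K_4$ can have list packing number $4$~\cite{CCDK2}.
That paper leaves open whether a Brooks-type theorem holds with a longer list of exceptions, even for fractional packing.

We show that for large $\Delta$ the list packing number falls below $\Delta+1$ as soon as the clique number does, and by a proportional amount.

\begin{theorem}\label{thm:eps}
There is $c>0$ such that every graph $G$ with sufficiently large maximum degree $\Delta$ and clique number $\omega$ satisfies $\pack(G)\le(1-c)(\Delta+1)+c\omega$.
\end{theorem}

\noindent
The bound is not rounded up. For large $\Delta$ it therefore gives both the conjecture and Brooks' theorem: $\pack(G)\le\Delta$ unless $G$ contains $K_{\Delta+1}$.
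Bounds of this form are due to Reed~\cite{Reed98} for the chromatic number and to Delcourt and Postle~\cite{DP} for the list chromatic number.
Reed conjectured that $\chi\le\lceil(\Delta+1+\omega)/2\rceil$ always, and proved this when $\omega$ is close to $\Delta$.
Most of our work goes into a packing version of that result.

\begin{theorem}\label{thm:half}
There is $C$ such that every graph $G$ with sufficiently large maximum degree $\Delta$ and clique number $\omega$ satisfies
\[ \pack(G)\le\max\left\{\frac{\Delta+1+\omega}{2},\ \Delta-\frac{\Delta}{(\log\Delta)^C}\right\}. \]
\end{theorem}

\noindent
The weight $1/2$ on $\omega$ cannot be increased, even for the chromatic number. To see this, join a clique to the complement of a triangle-free graph on $j$ vertices with independence number $o(j)$.

Reed~\cite{Reed99} also proved, for large $\Delta$, the conjecture of Borodin and Kostochka~\cite{BK} that $\chi\le\max\{\omega,\Delta-1\}$; see~\cite{DKM} for the correspondence setting.
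This too extends to packing.

\begin{theorem}\label{thm:BK}
Every graph $G$ with sufficiently large maximum degree $\Delta$ satisfies $\pack(G)\le\max\{\omega(G),\Delta-1\}$. In particular, $\pack(G)=\chi(G)$ whenever $\chi(G)\ge\Delta-1$.
\end{theorem}

\noindent
The last statement stops at exactly the right place.

\begin{proposition}\label{prop:example}
For every $\Delta\ge5$ there is a graph $G$ of maximum degree $\Delta$ with $\omega(G)=\chi(G)=\chi_\ell(G)=\Delta-2<\pack(G)$.
\end{proposition}

\noindent
Our example is complete multipartite. Le has used graphs of this kind to separate $\pack$ from $\chi_\ell$ by a constant factor, as reported in~\cite{Zhang3}.

The division of a graph into sparse vertices and near-cliques, the gain from repeated colours, and the use of matchings in the complement come from Reed's work; see~\cite{MR}, also for equalising coin flips.
Two difficulties are specific to packing.
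A sparse vertex has no spare colours, so it cannot be finished greedily.
A near-clique may leave no slack at all, so that packing it amounts to completing a Latin square around constraints imposed by the rest of the graph.

\subsection{Notation, definitions, preliminaries}

We number the colourings of a packing by \emph{indices} $i\in[q]$.
A \emph{pair} is a colour with an index, $(c,i)$.
Thus an $L$-packing is a choice, for each vertex $v$, of a perfect matching between $L(v)$ and $[q]$, such that adjacent vertices use no common pair.
A \emph{cell} is $(v,c)$ with $c\in L(v)$, and an \emph{entry} $(v,c,i)$ is a cell with an index.
A \emph{line} consists of the pairs with a given colour, or with a given index.

Throughout, $q$ is large. We say that an event holds \emph{w.o.p.} if it fails with probability $\exp(-\Omega(\log^2q))$.
In each of our experiments, every desired event is determined by $q^{O(1)}$ independent choices, and every choice affects $q^{O(1)}$ desired events.
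So if each event holds w.o.p., the Lov\'asz local lemma gives an outcome in which all hold. We fix such an outcome without further comment.

We use the inequalities of Chernoff and Azuma, and the following standard martingale form of the former.
If $X_1,X_2,\dots\in[0,M]$ are revealed in turn, and their conditional expectations always sum to at most $\mu$, then w.o.p.
\begin{equation}\label{eq:chernoff}
\textstyle\sum_j X_j\le2\mu+M\log^2q.
\end{equation}
By Hall's theorem, a bipartite graph with $N$ vertices on each side has a perfect matching if its minimum degree is at least $N/2$. Hence it has at least $N/4$ disjoint perfect matchings if its minimum degree is at least $3N/4$.
We also need the following three results.

\begin{theorem}[Haxell~\cite{Hax}]\label{thm:haxell}
If the vertices of a graph of maximum degree $d\ge1$ are partitioned into sets of size at least $2d$, then some independent set meets every part.
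\end{theorem}

\begin{theorem}[Edmonds~\cite{Edm}]\label{thm:edmonds}
Let $r_1,\dots,r_t$ be rank functions of matroids on $[q]$, and let $n$ be a positive integer with $\sum_jr_j(J)\ge n|J|$ for every $J\subseteq[q]$. Then one can choose an independent set in each matroid so that every element is covered exactly $n$ times.
\end{theorem}

\begin{theorem}[Andr\'en, Casselgren and Markstr\"om~\cite{ACM}]\label{thm:ACM}
There is $a>0$ with the following property. Let $P$ be a partial Latin square of order $N$ in which each row, column and symbol is used at most $aN$ times. Let $F$ be a set of (row, column, symbol) triples, none of them in $P$, of which at most $aN$ agree in any two prescribed coordinates. Then $P$ has a completion containing no triple of $F$.
\end{theorem}

\subsection{Outline of the paper}

Section~\ref{sec:round} turns fractional matchings with some slack into an exact packing.
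Section~\ref{sec:sparse} applies this to graphs with sparse neighbourhoods.
Section~\ref{sec:triangles} adapts Theorem~\ref{thm:ACM} to our needs.
We prove Theorem~\ref{thm:half} in Section~\ref{sec:dense} and the other results in Section~\ref{sec:rest}, and close with open problems.

\section{Rounding fractional matchings}\label{sec:round}

\begin{lemma}\label{lem:round}
Fix $A$, let $(\log q)^{-A}\le\alpha\le1/\log q$, and put $\delta=\alpha^{20}$. Let $G$ have maximum degree at most $2q$.
For each vertex $v$, let $L(v)$ and $I(v)\subseteq[q]$ have equal size, and let $p_v$ be a weight function on pairs, supported on $L(v)\times I(v)$, with values in $[0,1/(\alpha q)]$. Suppose that for every $v$,
\begin{enumerate}[(i)]
\item each line of $L(v)\times I(v)$ has weight $1\pm\delta$;
\item $\sum_{u\in N(v)}p_u(c,i)\le1-\alpha$ for all $(c,i)\in L(v)\times I(v)$; and
\item $p_v(S\times T)\ge\alpha|S||T|/q$ for all $S\subseteq L(v)$ and $T\subseteq I(v)$ of size at least $\alpha^3q$.
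\end{enumerate}
Then there are perfect matchings between $L(v)$ and $I(v)$, inside the support of $p_v$, such that adjacent vertices use no common pair.
\end{lemma}

\begin{proof}
Put $m=\lceil\delta^{-2}\rceil$. The vertices will propose matchings in $m$ rounds, and we then complete these matchings simultaneously.

\emph{Proposals.}
Suppose that we have weights $x(c,i)\le2/(\alpha^2q)$ with line sums $1\pm2\delta$.
Give each colour and index one of $\lceil\sqrt q\rceil$ labels, independently and uniformly.
Put the new weight $\lceil\sqrt q\rceil x/(1+3\delta)$ on pairs whose labels agree, and zero elsewhere.
If some line has new weight above $1$, propose the empty matching.
Otherwise use Birkhoff's theorem, independently for each label, to propose a random matching whose marginals are the new weights.
Each pair is proposed with probability at most $x(c,i)$.

Let $Y$ be a fixed set with at most $4q/m$ pairs in each line, and hence $x$-weight at most $\delta$ in each line.
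W.o.p.\ every label is on at most $2\sqrt q$ colours, and every line has new weight at most $1$, of which at least $1-7\delta$ lies outside $Y$.
Using~\eqref{eq:chernoff}, we obtain the following.
\begin{itemize}
\item[(V)] After $Y$ is deleted from the proposal, each colour or index is uncovered with probability at most $8\delta$, and w.o.p.\ at most $20\delta q$ colours are uncovered.
\end{itemize}

\emph{Rounds.}
A random partition gives classes $V_1,\dots,V_m$, each of which contains at most $3q/m$ neighbours of any vertex and contributes at most $(1-\alpha/2)/m$ to any sum in~(ii).
Put $b_t=1-t(1-\alpha/2)/m\ge\alpha/2$.
Every vertex, whether or not it has yet proposed, maintains a set $B_v$ of \emph{live} pairs, initially $L(v)\times I(v)$.

In round $t+1$, each $v\in V_{t+1}$ makes a proposal with $x=p_v1_{B_v}/b_t$.
A live pair at any vertex dies if a neighbour proposes it.
This has probability at most $(1-\alpha/2)/(mb_t)=1-b_{t+1}/b_t$, and we use an independent coin to raise the probability of death to exactly this value.

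After round $t$, consider the matrix $E_v=p_v\cdot(1_{B_v}/b_t-1)$, the product being entrywise.
We maintain that its line sums have absolute value at most $tq^{-1/3}$, and that
\[ \Bigl|\sum_iE_v(c,i)E_v(c',i)\Bigr|\le tq^{-4/3}\qquad(c\ne c'). \]
The first condition ensures that the next proposals are defined.
The entries of $E_v$ have absolute value at most $2/(\alpha^2q)$, and their expected change in a round is zero.
The survival events of $(c,i)$ and $(c',i)$ have covariance $O(\alpha^{-4}/q)$, since the neighbours act independently and none proposes both pairs.
So the displayed sum has expected change $O(\alpha^{-8}q^{-2})$.
Each of the sums depends on $O(q)$ proposals and coins, each affecting at most four terms.
By Azuma's inequality, both conditions persist w.o.p.

At the end, the absolute row sums of $E_vE_v^{\mathsf T}$ are at most $q^{-1/4}$, so $E_v$ has operator norm at most $q^{-1/8}$.
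From now on we count only live pairs in the support of $p_v$.
By~(i), each line has at least $\alpha^2q/4$ live pairs.
By the norm bound, each $S\times T$ as in~(iii) has at least $\alpha^9q^2/4$ live pairs.

\emph{Vetoes.}
Order the vertices within each round, and veto a proposed pair if an earlier neighbour in that round proposed it.
Let $M_v$ be what remains of the proposal of $v$. These matchings are disjoint at adjacent vertices.
Conditionally on earlier proposals, (V) applies.
By requiring~\eqref{eq:chernoff} in each round, we may therefore assume that each $M_v$ leaves at most $20\delta q$ colours uncovered, and that any colour or index is uncovered at no more than $100\delta q$ neighbours of any vertex.

\emph{Completion.}
At each $v$, match the uncovered colours arbitrarily with the uncovered indices, and call each resulting $(v,c,i)$ a \emph{task}.
A \emph{switch} for this task removes two pairs $(c',j)$ and $(c'',j')$ from $M_v$ and adds three live pairs $(c,j)$, $(c',j')$ and $(c'',i)$.
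There are at least $\alpha^3q$ possible values of $c'$ for which $(c,j)$ is live, and as many of $j'$ for which $(c'',i)$ is live.
Hence each task has at least $2\alpha^{10}q^2$ switches.
The number of switches at $v$ that add a given pair $(c,i)$ is at most
\begin{equation}\label{eq:switches}
q\bigl(1_{\{c\text{ uncovered at }v\}}+1_{\{i\text{ uncovered at }v\}}+20\delta\bigr).
\end{equation}
Switches for different tasks \emph{conflict} if they remove the same pair at one vertex or add the same pair at adjacent vertices.
A switch has at most $80\delta q^2$ conflicts of the first kind and, by~\eqref{eq:switches}, at most $720\delta q^2$ of the second.
Theorem~\ref{thm:haxell} gives a switch for each task with no conflicts.
No neighbour has proposed a live pair, so performing these switches finishes the proof.
\end{proof}

\section{Graphs with sparse neighbourhoods}\label{sec:sparse}

Call a vertex \emph{$\eps$-sparse} if its neighbourhood spans at most $(1-\eps)q^2/2$ edges.

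\begin{theorem}\label{thm:sparse}
Fix $A\ge1$ and let $(\log q)^{-A}\le\eps\le1$. Let $G$ have maximum degree at most $(1+10^{-7}\eps)q$, and let some disjoint non-edges of $G$ be designated as \emph{couples}.
Suppose that every vertex is $\eps$-sparse or has at least $\eps q$ couples in its neighbourhood. Then every $q$-list-assignment of $G$ has a packing.
\end{theorem}

\begin{proof}
We begin with a round $0$, in which each vertex proposes a uniformly random perfect matching.
Each couple, and each vertex outside the couples, forms an independent \emph{trial}.
With probability $1/2$ the two vertices of a couple act independently. Otherwise they propose the same matching, under a fixed bijection between their lists that is the identity on common colours.

A vertex \emph{keeps} a proposed pair if no neighbour proposes it and a coin attached to the cell shows heads.
The first condition has probability at least $1/3$, so we can bias the coins to make each cell \emph{covered} by a kept pair with probability exactly $r=1/10$.
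A pair is \emph{open} at $v$ if no neighbour keeps it.
By symmetry, the probability $f(v,c)$ that $(c,i)$ is open does not depend on $i$. We claim that
\begin{equation}\label{eq:gain}
f(v,c)\ge1-r+10^{-5}\eps.
\end{equation}

Let $d$ neighbours of $v$ have $c$ in their lists, and let $X$ of them keep $(c,i)$. Then $\mathbb P(X\ge1)\le rd/q-\mathbb P(X\ge2)$.
This suffices if $d\le(1-\eps/4)q$.
Otherwise these $d$ neighbours include at least $\eps q^2/5$ non-edges or at least $\eps q/2$ couples.
For such a non-edge $yy'$, consider the event that $y$ and $y'$ are the only proposers of $(c,i)$ in $N(v)\cup N(y)\cup N(y')$ and both their coins show heads.
These events are disjoint and imply $X=2$.
Each has probability at least $10^{-4}q^{-2}$, and at least $10^{-4}q^{-1}$ for a couple. This gives~\eqref{eq:gain}.

\begin{claim}\label{clm:sums}
W.o.p.\ each of the following holds with error at most $q^{2/3}$.
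\begin{enumerate}[(a)]
\item The number of $i$ uncovered at $v$ with $(c,i)$ open at $v$ is $(1-r)f(v,c)q$.
\item The sum of $1/f(v,c)$ over those $c$ uncovered at $v$ with $(c,i)$ open at $v$ is $(1-r)q$.
\item Of the $d$ neighbours above, $(1-r)^2d$ have both $c$ and $i$ uncovered.
\end{enumerate}
\end{claim}

\begin{proof}
We first compute the means. Condition on $v$ keeping a pair $g$ in the line of $i$.
The trials stay independent, and only those meeting $N[v]$ are affected.
For a trial meeting $N(v)$, let $A_g$ be the event that it contains a neighbour of $v$ proposing $g$, and $B$ the event that it contains a proposer of $(c,i)$.
The law of its set of proposers of $(c,i)$ changes by $O(\mathbb P(A_g\cap B)+q^{-2})$ in total variation.
Summed over $g$ this is $O(1/q)$, as at most two of the $A_g$ occur. For the trial of $v$, the corresponding sum is $O(1)$.
Each $g$ is kept with probability $r/q$, so $(c,i)$ is open and $i$ is covered with probability $rf(v,c)+O(1/q)$.
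The same argument applies to the line of $c$.
Finally, a vertex keeps two given pairs with distinct colours and distinct indices with probability $(1+O(1/q))r^2/q^2$.
So the three means are as stated, up to $O(1)$.

For concentration, expose first the trials that miss $N[v]$.
A vertex $z$ in such a trial matters only if it shares a relevant pair with a common neighbour. It therefore changes the conditional mean by $O(|N(z)\cap N(v)|/q)$, and the squares of these bounds sum to $O(q)$.

For (a) and (b), next expose the trials meeting $N(v)$.
Each affects the openness of $O(1)$ relevant pairs, and shares $O(1)$ pairs in expectation with the unexposed proposal of $v$.
Then expose the trial of $v$ one pair or coin at a time; each step has effect $O(1)$.
For (c), expose the trial of $v$ before those meeting $N(v)$; its effect is $O(1)$.
Each of the latter trials has effect $O(\log^2q)$, provided that no pair has yet been proposed by more than $\log^2q$ neighbours of $v$.
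We stop if this proviso fails, which w.o.p.\ it does not. Azuma's inequality now applies in all three cases.
\end{proof}

Apply Lemma~\ref{lem:round} to the uncovered colours and indices, with $\alpha=(\log q)^{-A-1}$ and
\[ p_v(c,i)=\frac{1_{\{(c,i)\text{ open at }v\}}}{(1-r)f(v,c)q}\le\frac2q. \]
Condition~(i) follows from (a) and (b), and condition~(ii) from (c) and~\eqref{eq:gain}.
For~(iii), condition on which couples act independently.
The expected number of pairs in $S\times T$ proposed by no neighbour is at least $|S||T|/3$.
Exposing the $O(q^2)$ proposed pairs in turn shows that the number is below $|S||T|/4$ with probability $\exp(-\Omega(\alpha^{12}q^2))$, which allows a union bound over $S$ and $T$.
The matchings given by the lemma, together with the kept pairs, form a packing.
\end{proof}

Later we must stop the sparse vertices from jointly forbidding a pair on a whole near-clique. The following bookkeeping is designed for this.

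A \emph{test} is a function $w$ from cells to $[0,1]$ with $\sum_cw(v,c)\le(\log q)^A$ for each $v$.
A \emph{battery of strength $W\le q$} is a set of at most $2q$ tests, each of total weight at most $W$, together with a function $d\colon V(G)\to\{0,1/q,2/q,\dots\}$ such that
\[ \sum_ww(v,c)\le d(v)\text{ for each cell},\qquad\sum_vd(v)\le W. \]
Given a packing, $(w,i)$ is \emph{$\zeta$-crowded} if the weights of the cells with index $i$, omitting a largest one, sum to more than $\zeta$.

\begin{lemma}\label{lem:tests}
In Theorem~\ref{thm:sparse}, suppose that there are no couples, and let $(\log q)^{-A}\le\zeta\le1$. Take a family of batteries whose functions $d$ sum to at most $2$ at each vertex.
For a constant $A'$ depending only on $A$, the packing can be chosen so that the following hold.
\begin{enumerate}[(i)]
\item In a battery with $W\le q/(\log q)^{A'}$, no $(w,i)$ is $\zeta$-crowded.
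\item In any other battery, each test and each index occurs in at most $\zeta^{-2}W(W/q+\eps)\log q$ of the $\zeta$-crowded $(w,i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow the proofs of Theorem~\ref{thm:sparse} and Lemma~\ref{lem:round}, with additional requirements at each stage.
Put $\theta=\delta^3$. Call a battery \emph{weak} if $W\le\theta^5q$, which defines $A'$.
Cells of different vertices are \emph{rivals} if both have weight at least $\theta$ in some test of a weak battery.

\emph{Changes to the procedure.}
In every round, including round $0$, we also veto an entry if a rival cell was proposed earlier with the same index.
A cell has at most $(2/\theta)(W/\theta)$ rivals, and each vertex proposes twice.
For a fixed vertex and index, at most $2/\theta$ batteries matter. Each has at most $2W/\theta$ tests that can cause a veto, and each such test affects at most $(\log q)^A/\theta$ cells of the vertex.
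So the rule concerns at most $\theta q\le q/m$ pairs in each line, and (V) still applies.

In round $0$, by Azuma's inequality and~\eqref{eq:chernoff}, w.o.p.\ there are $O(\theta q)$ vetoes at each vertex, and $O(\theta q)$ for each colour or index in each neighbourhood.
We return the affected colours and indices to the uncovered ones, without changing which pairs are open.
This alters the sums in Lemma~\ref{lem:round}(i) and~(ii) by only $O(\theta)$.

In the completion, delete every switch that adds an entry excluded by the new rule. Each task retains at least $\alpha^{10}q^2$ switches.
Let switches also conflict if they give rival cells the same index. Each still has $O(\delta q^2)$ conflicts.
Now sample the switches independently with probability $\rho=\alpha^{-10}q^{-2}\log^3q$.
W.o.p.\ each task retains at least $\frac12\log^3q$ switches, each with at most $2\log^2q$ conflicts, and we apply Theorem~\ref{thm:haxell} to the sample.
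In the final packing, rival cells have different indices.

\emph{Weak batteries.}
At a given index there is at most one cell of weight at least $\theta$ in any test.
In each of the $m+2$ stages, an entry is proposed or sampled at most $\alpha^{-14}/q$ times in expectation.
By~\eqref{eq:chernoff}, we may require the lighter cells to contribute at most $2\alpha^{-14}W/q+\theta\log^2q$ in each stage. The total is below $\zeta$, which proves~(i).

\emph{Other batteries.}
We require of the random partition that each $V_t$ carry weight at most $3W/m$ in each test.
Call $(w,i)$ \emph{warm} once the cells proposed with index $i$ have total weight at least $\zeta/3$, and call any weight proposed there afterwards \emph{waste}.
If $(w,i)$ ends up crowded, then it received at least $\zeta/3$ either in waste or from sampled switches.

Each test and each index occurs in at most $6W/\zeta$ warm $(w,i)$.
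In round $t+1$, an entry is proposed with probability at most $2/(b_tq)$.
So for a fixed test, or a fixed index, the conditional expectations of the waste in this round sum to at most $(3W/m)(6W/\zeta)\cdot2/(b_tq)$.
For round $0$ the bound is $6W^2/(\zeta q)$.
Apply~\eqref{eq:chernoff} in each round; the additive terms are polylogarithmic, and so negligible.
Since $\sum_t1/(mb_t)=O(\log(1/\alpha))$, the total waste is $O(W^2\log\log q/(\zeta q))$.

By (V) and~\eqref{eq:chernoff}, we may also require that the cells left uncovered before the completion have weight $O(\delta W)$ in each test, and that the vertices at which a given index is uncovered have $d$-weight $O(\delta W)$.
By~\eqref{eq:switches} and~\eqref{eq:chernoff}, the sampled switches then add weight $O(\delta\rho q^2W)\le\eps W$ to any test or index.
Dividing these two totals by $\zeta/3$ proves~(ii).
\end{proof}

\section{Triangle decompositions}\label{sec:triangles}

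We need a form of Theorem~\ref{thm:ACM} in which the missing part need not itself be a partial Latin square.
Without forbidden triangles, such results are known~\cite{BKLOT}, and our gadget is a simple relative of the absorbers used there.

\begin{lemma}\label{lem:triangles}
Let $T$ be a tripartite graph with parts of size $q\pm o(q)$. Suppose that each vertex has the same degree into the other two parts, and that this degree is $q\pm o(q)$.
Let some triangles be forbidden, with each edge in $o(q)$ of them. Then the edges of $T$ can be partitioned into allowed triangles.
\end{lemma}

\begin{proof}
We can remove a vertex, covering its edges by allowed triangles, by finding a perfect matching in its neighbourhood.
After $o(q)$ such steps the parts have equal size $N$ and the hypotheses still hold.
Orient the complement $\overline T$ of $T$ in $K_{N,N,N}$ cyclically around the parts.
It is Eulerian, so it decomposes into directed cycles. Its maximum degree is at most $\lambda q$, where $q^{-1/2}\le\lambda=o(1)$.

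To each cycle $x_1\cdots x_{3\ell}$ we attach an abstract gadget of black and white triangles.
Take new vertices $y_j$, black triangles $x_jx_{j+1}y_j$ and white triangles $y_{j-1}x_jy_j$.
This leaves a directed cycle $y_1\cdots y_{3\ell}$ whose edges are not yet in black triangles.
While this cycle has length above $3$, take a subpath $z_0\cdots z_4$, add the black triangles $z_0z_1z_2$ and $z_2z_3z_4$ and the white triangle $z_0z_2z_4$, and replace the subpath by the edge $z_0z_4$.
We always take $z_1z_2$ to be the edge created in the previous step, which keeps the degrees bounded.
The last triangle is black.
The gadget is tripartite. Each old edge lies in one black triangle, and each new edge lies in one black and one white triangle.

Embed the new vertices of all the gadgets one at a time, in the appropriate parts.
We require that vertices within distance $2$ in a gadget get different images, that new edges go to distinct edges of $T$, that white triangles go to allowed triangles, and that no vertex is chosen more than $\sqrt\lambda q$ times.
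There are $O(\lambda q^2)$ new vertices, so all degrees stay $O(\sqrt\lambda q)$ and each step excludes only $o(q)$ images.

The black triangles now form a partial Latin square $P$.
Complete it by Theorem~\ref{thm:ACM}, avoiding all forbidden triangles outside $P$.
The added triangles, together with the white ones, decompose $T$.
\end{proof}

\section{Near-cliques}\label{sec:dense}

We start with a variant of Reed's decomposition~\cite{Reed98,MR}.

\begin{lemma}\label{lem:decomp}
Let $\tau\le1/100$ and $\eps\le\tau^2/1000$, and let $G$ have maximum degree $\Delta\le(1+\eps)q$, where $\eps q\ge1$.
Then $G$ has disjoint vertex sets $K$, called \emph{near-cliques}, such that
\begin{enumerate}[(i)]
\item $|K|=(1\pm7\eps/\tau)q$, and at most $10\eps q^2/\tau$ edges leave $K$;
\item each vertex of $K$ has at least $(1-2\tau)q$ neighbours in $K$, and each other vertex has at most $(1-\tau/2)q$; and
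\item each vertex $v$ that is not $\eps$-sparse lies in some $K$ with $|K\setminus N(v)|\le6\eps q/\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v$ is not $\eps$-sparse, then $|N(v)|\ge(1-\eps)q$ and $\sum_{u\in N(v)}(\Delta-|N(u)\cap N(v)|)\le4\eps q^2$.
Let $K_v$ consist of the vertices with at least $(1-\tau)q$ neighbours in $N(v)$.
Then $|N(v)\setminus K_v|\le4\eps q/\tau$ and $|K_v\setminus N(v)|\le5\eps q$, which gives (i) and (ii).
Take a maximal disjoint family of sets $K_v$.

If $K_{v'}$ meets $K_v$, then $|N(v)\cap N(v')|\ge q/2$.
Between this intersection and $N(v')\setminus N(v)$ there are at most $4\eps q^2$ edges and at most $2\eps q^2$ non-edges.
Hence $|N(v')\setminus N(v)|\le12\eps q$, and symmetrically. So $v'\in K_v$, and (iii) follows.
\end{proof}

The rest of this section proves Theorem~\ref{thm:half}. Choose parameters
\[ 1/\log q\gg\eta\gg\tau\gg\gamma\gg\beta\gg\eps, \]
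where each is a sufficiently large constant power of the one before, and choose $C$ last.
Let $q$ be the integer part of the bound in the theorem, and put $k=\Delta+1-q$. Then $0\le k\le2q/(\log q)^C$.
Fix a $q$-list-assignment $L$ and apply Lemma~\ref{lem:decomp}.

\subsection{Classes, columns and groups}\label{sub:classes}

Fix a near-clique $K$, and write $eq$ for the number of edges leaving it.
Thus $e\le\sqrt\eps q$ and $|K|=(1\pm\sqrt\eps)q$.
Each vertex of $K$ has at most $3\tau q$ \emph{external} neighbours, that is, neighbours outside $K$, and at most $3\tau q$ non-neighbours in $K$.

\begin{claim}\label{clm:classes}
For some $\sigma\ge0$ with $e\le2(k+\sigma)$, the set $K$ can be partitioned into $q-\sigma$ independent \emph{classes}, of which at most $4\sqrt\eps q$ have two vertices and the rest are singletons.
\end{claim}

\begin{proof}
Let $\nu$ be the matching number of the complement of $G[K]$.
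If $\nu\ge3\sqrt\eps q$, use $\lceil3\sqrt\eps q\rceil$ disjoint non-edges as classes. Then $\sigma\ge e$.

Otherwise use $\nu$ of them.
By the Tutte--Berge formula, deleting some set $U$ from the complement leaves $|K|-2\nu+|U|$ odd components.
This number is at most $\omega$.
It also exceeds $|K|/2$, so one component is a single vertex, whence $|K|-|U|\le\Delta+1$.
Adding the two inequalities gives $2(|K|-\nu)\le\Delta+1+\omega$, so $\sigma\ge0$.
Since $K$ spans at most $6\tau q\nu$ non-edges and $\Delta+1-|K|=k+\sigma-\nu$, we have
$eq\le|K|(k+\sigma-\nu)+12\tau q\nu\le2q(k+\sigma)$.
\end{proof}

Note that $\sigma\le5\sqrt\eps q$.
Let $X_0$ be the set of singletons with at most $e/\beta$ external neighbours; this omits at most $\beta q$ singletons.
A colour is \emph{popular} if it is in at least $(1-\gamma^3)|X_0|$ of the lists on $X_0$.
\begin{itemize}
\item If at most $(1-\gamma)q$ colours are popular, call $K$ \emph{loose}, and put $X=X_0$ and $\xi=3\beta$.
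\item Otherwise call $K$ \emph{rigid}. Then $X_0$ has at most $2\gamma q^2$ cells with unpopular colours. Let $X$ consist of the vertices of $X_0$ with at most $\sqrt\gamma q$ unpopular colours, and put $\xi=3\sqrt\gamma$.
\end{itemize}
Put $n=|X|$, and call the $z$ classes outside $X$ \emph{exceptional}.
Then $n+z+\sigma=q$, and both $|K\setminus X|$ and $q-n$ are at most $\frac34\xi q$.

We arrange cells of $X$ into \emph{columns}, each of which will receive distinct indices.
If $K$ is loose, the cells of each popular colour form a column.
If $K$ is rigid, this is done for each colour with at least $\eta q$ cells.
The cells of the other colours are then divided, without splitting a colour, into columns called \emph{bundles}, of size between $q/4$ and $q/2$, and one last column $R$ of size less than $q/4$.
There are at most $2q$ columns. A column is \emph{full} if its size is at least $(1-\tau/4)q$; popular colours are full.

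If $K$ is loose, or has more than $q$ full columns, let $S$ be the set of full columns.
Otherwise let $S$ consist of $q$ largest columns other than $R$; these exist because there are $nq$ cells and no column has more than $n$.
In every case $S$ contains all the full columns.
Put $u=\max\{|S|-q,0\}$, so that $u\le\tau q$.

Call the non-full columns of $S$ \emph{clients}.
If there are $t>0$ clients, then at least $t\tau q/5$ cells lie outside $S$.
So either there are at least $t\tau/10$ columns outside $S$ other than $R$, or $R$ is the only column outside $S$ and $|R|\ge t\tau q/5$.
In both cases we can give each client a \emph{substitute} column outside $S$, of size at least $\tau q/5$, so that no substitute has more than $11/\tau$ clients.
A substitute and its clients form a \emph{group}. Every other column is a group by itself.

\subsection{Packing the sparse vertices and protecting entries}

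For each group $\Gamma$ of $K$, define a test on the graph outside the near-cliques by
\[ w(y,c)=|\{v\in N(y):(v,c)\text{ lies in a column of }\Gamma\}|/q. \]
With $d(y)=|N(y)\cap K|/q$, these tests form a battery of strength $W=12e/(\tau\beta)$.
Pack the graph outside the near-cliques by Lemma~\ref{lem:tests}, with $\zeta=\gamma$.
If part~(i) of that lemma does not apply to $K$, then $e\ge4k$ by the choice of $C$, so $e\le4\sigma$ by Claim~\ref{clm:classes}. Either way,
\begin{equation}\label{eq:crowded}
\text{each group and each index occurs in at most $\gamma\sigma$ crowded $(\Gamma,i)$.}
\end{equation}

A \emph{site} is a column with an index, $(B,i)$; it is crowded if its group is crowded at $i$.
A cell $(v,c)\in B$ is \emph{blocked} at this site if a neighbour of $v$ outside the near-cliques uses $(c,i)$.
The site is \emph{clear} if at most $\gamma q$ cells are blocked.
Each column and each index occurs in at most $e/(\beta\gamma)\le\beta q$ sites that are not clear.

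Suppose that $(\Gamma,i)$ is not crowded. Then a single vertex accounts for all but $\gamma q$ of the blocked cells in $\Gamma$.
So at most one column of $\Gamma$ fails to be clear at $i$, and by Lemma~\ref{lem:decomp}(ii) a full column has at least $\tau q/6$ unblocked cells.
If a client fails to be clear, we call the site of its substitute at $i$ \emph{special}. Special sites are clear, and each column and each index occurs in at most $\gamma q$ of them.

A site $(B,i)$ is \emph{usable} if it is special, or if it is clear and $B\ne R$, or if it is not crowded and $B$ is full.
A usable site has at least $\tau q/6$ unblocked cells.

To stop other near-cliques from destroying a usable site, we give it $D=10\lceil\log^3q\rceil$ independent random \emph{options}.
An option for $(B,i)$ is a uniformly chosen unblocked cell $(v,c)\in B$, together with a uniform number $s\le\lceil\xi^{1/4}q\rceil$.
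We say that $(c,i)$ is \emph{protected} at $v$, and that the option takes three \emph{resources} of different types: $(v,c)$, $(v,i)$ and $(v,s)$.
The option is \emph{spoilt} if $(c,i)$ is also protected at an external neighbour of $v$.
If $B$ is a bundle or the site is special, we also say that $(c,i)$ is \emph{guarded} in $K$.

\begin{claim}\label{clm:options}
The options can be chosen so that the following hold in every near-clique.
\begin{enumerate}[(a)]
\item At each vertex, each line has at most $\eta^{-2}$ protected pairs.
\item Each line has at most $q/100$ guarded pairs.
\item Each usable site has at most $D/10$ spoilt options.
\item If $\mathcal H$ is a set of usable sites containing each column and each index at most $\sqrt\xi q$ times, then its options take at least $0.9D|\mathcal H|$ distinct resources of each type.
\end{enumerate}
\end{claim}

\begin{proof}
An entry is chosen at most $6D/(\tau q)$ times in expectation, and at most $2D/(\eta q)$ times if its site is clear and not in $R$.
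At any vertex, a line has at most $2\sqrt\gamma q$ entries in usable sites that are unclear or in $R$.
So the mean in~(a) is at most $3D/\eta$.
There are at most $8\gamma q$ bundles, and their colours have fewer than $\eta q$ cells each, so the mean in~(b) is $O(D\eta q)$.
Both statements hold w.o.p.

For (c), an option in another near-clique can spoil at most $\sqrt\eps q/\beta\le\beta q$ cells of a given site, and the expected total is also at most $\beta q$.
By~\eqref{eq:chernoff}, w.o.p.\ the total is at most $\gamma q$.
Given this, the options of the site are spoilt independently with probability at most $6\gamma/\tau$, and (c) holds w.o.p.

For (d), fix $\mathcal H$ and a type, and put $h=|\mathcal H|$ and $\Lambda=\exp(20)$.
The expected number $\mu_x$ of options taking a resource $x$ is $O(D\xi^{1/4}/\tau)\le1/\Lambda$.
For the type $(v,i)$, this uses that $v$ has at most $\xi q$ cells in the bundles and $R$.
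Let $Y$ be $Dh$ minus the number of distinct resources taken.
Then $\Lambda^Y\le\prod_x(1+\sum_O\Lambda^{|O|-1})$, where $O$ ranges over the sets of at least two options taking $x$.
The options are independent and each takes one resource of this type, so
\[ \mathbb E\Lambda^Y\le\prod_x\Bigl(1+\sum_{j\ge2}\frac{\mu_x^j\Lambda^{j-1}}{j!}\Bigr)\le\prod_x(1+\mu_x)\le\exp(Dh). \]
Hence $\mathbb P(Y\ge Dh/10)\le\exp(-Dh)$. There are at most $(2q^2)^h$ sets $\mathcal H$ of size $h$, so (d) holds w.o.p.
\end{proof}

\subsection{Exceptional classes and heavy sites}\label{sub:exceptional}

We now pack the near-cliques one at a time.
When we reach $K$, a pair is \emph{forbidden} at $v\in K$ if it is already used by, or is protected at, an external neighbour of $v$.
We will never use a forbidden pair. Consequently no unspoilt option is forbidden.

We first pack the exceptional classes in turn.
For each class, choose one member and declare \emph{exempt} $u$ colours of $S$ that are missing from its list.
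Put the other columns of $S$ in distinct positions among $q$ abstract \emph{positions}.
Each member puts those of its colours that are non-exempt columns of $S$ in their positions, and extends this arbitrarily to a bijection from its list to all the positions.

A bijection from positions to indices now packs the class.
We say that it \emph{charges} a non-exempt column of $S$ with the index of its position, whether or not any member has a colour of that column.
It charges an exempt colour with the indices at which members use it.
We require that
\begin{enumerate}[(1)]
\item no member uses a pair that is forbidden at it, guarded in $K$, or used by an earlier class;
\item no column is charged with the same index by two classes; and
\item no index is charged to exempt colours more than $u$ times in total.
\end{enumerate}
A member has at most $6\tau q/\eta^2$ forbidden pairs in each line.
Rule~(3) concerns at most $u$ positions and at most $z$ indices.
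With Claim~\ref{clm:options}(b), we see that each position and each index has at most $q/4$ excluded partners.
So there are at least $q/4$ disjoint valid bijections, and we choose one of these uniformly at random.

For $B\in S$, let $Z_B$ be the set of indices charged to $B$.
Then $|Z_B|\le z$, with equality if $u=0$. If $K$ is rigid, each index lies in between $z$ and $z+u$ of the sets $Z_B$.

When $u>0$ we need one more property. Put $h_B=n-|B|+\sigma/2\le\tau q$ for $B\in S$, and let $N'$ be the number of cells of $X$ outside $S$. Then
\begin{equation}\label{eq:holes}
N:=\sum_{B\in S}h_B\ge\frac{(u+\sigma)q}2+N',\qquad\text{and}\qquad\sum_{B:\,i\in Z_B}h_B\le\frac N2\quad\text{for each }i.
\end{equation}
The first inequality follows from $\sum_{B\in S}(n-|B|)=un+N'$.
The second holds w.o.p.\ by~\eqref{eq:chernoff}, with $\mu=O(zN/q)$ and $M=O(\tau q)$, so we may assume it.

From now on, the pairs used by exceptional classes are also forbidden throughout $X$.
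Each vertex of $X$ then has at most $\xi q$ forbidden pairs in each line.
It remains to pack $X$, which we treat as a clique.

For a column $B\ne R$, let $U_B$ be the set of $i$ for which $(B,i)$ is usable, with two exclusions.
If $B\in S$, we exclude $Z_B$. If $B$ is a single colour other than a bundle, we exclude the indices at which exceptional classes use that colour.
Then $U_B$ misses at most $2\xi q$ indices. For full $B$ it misses only $Z_B$ and at most $\gamma\sigma$ others, by~\eqref{eq:crowded}.
Because guarded pairs were avoided, an unspoilt option is still not forbidden if its site is special or has $i\in U_B$.

Call a site with $B\ne R$ and $i\in U_B$ \emph{heavy} if more than $\sqrt\xi q$ of its entries are forbidden.
By counting forbidden entries, each column and each index occurs in at most $\sqrt\xi q$ heavy sites.
By Claim~\ref{clm:options}(d) and Hall's theorem, for each type we can select $0.9D$ options of every heavy site so that all selected options take distinct resources of that type.
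Intersecting the three selections and discarding spoilt options leaves at least $0.6D$ \emph{private} options for each heavy site.
If we use one private option for each of any set of heavy sites, the resulting entries are compatible, and each vertex receives at most $\lceil\xi^{1/4}q\rceil$ of them.

\subsection{Loose near-cliques}

Use a private option for each heavy site, and call these entries \emph{placed}. Put $\lambda=10\xi^{1/4}$.
Identify $[q]$ with $\mathbb Z_q$, and let $s\le(1-\gamma)q$ be the number of popular colours.
Choose $E\subseteq\mathbb Z_q$ of size $q-s$ such that each element of $\mathbb Z_q$ is an ordered sum of two elements of $E$ in at least $\gamma^2q/2$ ways; a random set will do.
Take a random bijection $h$ from the popular colours to $\mathbb Z_q\setminus E$ and a random injection $g\colon X\to\mathbb Z_q$.
Give each popular cell $(v,c)$ the \emph{tentative} index $g(v)+h(c)$.

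Drop a tentative entry $(v,c,i)$ if it is forbidden, if $i\notin U_c$, or if it agrees with a placed entry in two coordinates.
If the cell $(v,c)$ has no placed entry, at most $\lambda q$ indices would be dropped there.
If $v$ has no placed entry with index $i$, at most $\lambda q$ colours would be dropped there.
Let $t_v\ge\gamma q$ be the number of unpopular colours of $v$.
Azuma's inequality for random permutations gives the following w.o.p.; we use $h$ for the count at a vertex and $g$ for the others.
\begin{enumerate}[(a)]
\item Each vertex, colour and index occurs in at most $3\lambda q$ dropped entries.
\item Each index is tentatively used by all but at most $2\gamma^3q$ popular colours.
\item For each unpopular $c$ and each $i$, the sum of $1/t_v$ over those $v$ with $c\in L(v)$ and no tentative entry of index $i$ is at most $1-\gamma^3/2$.
\end{enumerate}
In (c), each vertex with $c\in L(v)$ contributes exactly $1/q$ in expectation.

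We fill the empty popular cells $(v,c)$ one at a time.
Choose $i\in U_c$ not currently used by $c$, which is possible as $|U_c|\ge n$. The site $(c,i)$ is not heavy.
Then choose a surviving tentative entry $(y,c,j)$ with $j-g(v)\in E$ and $i-g(y)\in E$, and replace it by $(v,c,j)$ and $(y,c,i)$.
We require that neither new entry is forbidden, that $v$ does not yet use $j$ nor $y$ use $i$, and that neither $y$ nor $j$ has already played this role $\sqrt\lambda q$ times.

By the choice of $E$, at least $\gamma^2q/2$ values of $g(y)$ satisfy the two conditions involving $E$.
Those conditions rule out clashes with tentative entries.
By (a) and (b), the remaining requirements exclude only $O((\gamma^3+\sqrt\lambda)q)$ values. So the process succeeds.

Now $v$ has $t_v$ colours and $t_v$ indices left. Give weight $1/t_v$ to each pair between them that is not forbidden.
Each index has been vacated at $O(\sqrt\lambda q)$ vertices, so by~(c) condition~(ii) of Lemma~\ref{lem:round} holds with $\alpha=\gamma^4$.
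Conditions (i) and (iii) hold because $\xi=3\beta$ is much smaller than $\gamma\alpha^{20}$.
That lemma, applied to the complete graph on $X$, completes the packing of $K$.

\subsection{Rigid near-cliques}

We first decide which indices each column will use.
For $B\ne R$, take the matroid on $[q]$ with rank function $r_B(J)=\min\{|B|,|J\cap U_B|\}$.
For $R$, take the transversal matroid of the sets of indices that can be given to distinct cells of $R$ without using a forbidden pair.
For every column,
\begin{equation}\label{eq:rank}
r_B(J)\ge\min\{|B|,\ |J|-2\xi q\}.
\end{equation}

\begin{claim}\label{clm:rank}
For every $J\subseteq[q]$ we have $\sum_Br_B(J)\ge n|J|$.
\end{claim}

\begin{proof}
Write $j=|J|$ and $I=[q]\setminus J$, and call $|B|-r_B(J)$ the \emph{loss} of $B$.
As $\sum_B|B|=nq$, the claim is equivalent to the total loss being at most $n|I|$.

Each index $i$ avoids $Z_B$ for at least $n+\sigma$ columns $B\in S$.
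By~\eqref{eq:crowded}, at most $12\gamma\sigma/\tau\le\sigma$ of these sites are crowded.
Each of the others either has $i\in U_B$, or belongs to a client whose substitute is special at $i$. Different clients give different substitutes here.
For a substitute $B'\ne R$, all special indices lie in $U_{B'}$, since guarded pairs were avoided.
The special indices of $R$ form an independent set, by Claim~\ref{clm:options}(c) and~(d).
Summing over $i\in J$ proves the claim when $j\le\eta q$, and also when $u>0$ and $j\le(1-\tau/4)q$.

Next suppose that $u=0$ and $j>\eta q$, and put $n'=q-z=n+\sigma$.
For full $B$, put $y=|J\setminus Z_B|$, so that $\eta q/2\le y\le n'$. Then $y-\gamma\sigma\ge ny/n'$, and so $r_B(J)\ge|B|y/n'$.
For other $B$, \eqref{eq:rank} gives $r_B(J)\ge|B|\min\{j,n'\}/n'$.
If $j\le n'$, the ranks therefore sum to at least $(nqj-nzj)/n'=nj$.
If $j>n'$, the total loss is at most $(n/n')\sum_{B\in S}|I\setminus Z_B|=n|I|$.

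Finally suppose that $u>0$ and $|I|\le\tau q$.
For $B\in S$, put $a_B=|I\setminus Z_B|$. Since $|U_B|\ge|B|+h_B$, the loss of $B$ is at most
\[ a_B-\min\{a_B,h_B\}\le a_B-a_Bh_B/(\tau q). \]
We have $\sum a_B\le(n+\sigma+u)|I|$, and $\sum a_Bh_B\ge|I|N/2$ by~\eqref{eq:holes}.
By~\eqref{eq:rank}, a column outside $S$ has rank $|B|$ on $[q]$ and so loses at most $|I|$; it loses nothing if $|B|\le q/2$.
The total loss is thus at most $(n+\sigma+u+2N'/q-N/(2\tau q))|I|\le n|I|$.
\end{proof}

By Theorem~\ref{thm:edmonds}, there are independent sets $\Sigma_B$ covering each index exactly $n$ times, and necessarily $|\Sigma_B|=|B|$.
We will fill each column $B$ with the indices of $\Sigma_B$.

Fill $R$ first.
For each heavy site with $i\in\Sigma_B$, use a uniformly random private option, avoiding the vertex at which $R$ uses $i$ if there is one.
There are at least $D/2$ options to choose from.

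Next fill the bundles and the columns of unpopular colours, one at a time.
For such a column $B$, join each empty cell to each remaining index of $\Sigma_B$ that is neither forbidden there nor already used at its vertex.
We check that every cell and index has $o(|B|)$ non-neighbours.
We can then fill $B$ by choosing uniformly among at least $\eta q/5$ disjoint perfect matchings.

A cell has at most $(\xi+\xi^{1/4}+\sqrt\gamma)q+1$ non-neighbours.
A remaining index $i$ is forbidden at no more than $\sqrt\xi q$ cells.
It has been used at no more than $\sqrt\xi q+2\gamma q/\eta+1$ vertices, which settles the matter unless $B$ is a bundle.
A bundle has at most $\sqrt\gamma q$ cells at each vertex.
The column $R$ and each earlier random step use $i$ at most once.
For any one vertex, the conditional probabilities of receiving $i$ in these steps sum to at most $2/D+5\sqrt\gamma/\eta$.
So by~\eqref{eq:chernoff}, w.o.p.\ only $o(q)$ cells of the bundle lie at vertices that use $i$.

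Only popular cells are now empty.
Form the tripartite graph on $X$, the popular colours and $[q]$.
Its edges are the empty cells $vc$, the $vi$ with $i$ unused at $v$, and the $ci$ with $i\in\Sigma_c$ unused by $c$.
All parts, and all degrees into a part, have size $q\pm o(q)$.
Each vertex has equal degrees into the other two parts; for an index, this is because it lies in exactly $n$ of the sets $\Sigma_B$.
No edge $ci$ is a heavy site, so each edge lies in at most $\sqrt\xi q$ forbidden entries.
Lemma~\ref{lem:triangles} completes the packing of $K$, and with it the proof of Theorem~\ref{thm:half}. \qed

\section{Variants of Brooks' theorem}\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Put $j=\Delta+1-\omega$. If $j\le\Delta/(\log\Delta)^C$, then Theorem~\ref{thm:half} gives $\pack(G)\le\Delta+1-j/2$.

Otherwise put $\eps=10^{-8}j/\Delta$ and $q=\lceil\Delta/(1+10^{-7}\eps)\rceil$, and apply Lemma~\ref{lem:decomp} with $\tau=1/100$.
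In each near-clique $K$, take a maximal set of disjoint non-edges as couples.
The remaining vertices of $K$ form a clique, so there are at least $(|K|-\omega)/2\ge j/3$ couples.
A vertex that is not $\eps$-sparse therefore has at least $j/3-600\eps q\ge\eps q$ couples in its neighbourhood.
By Theorem~\ref{thm:sparse}, $\pack(G)\le q\le\Delta+1-10^{-16}j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BK}]
As $\pack$ is an integer, Theorem~\ref{thm:half} leaves only the case $\omega=\Delta-1$.
We run Section~\ref{sec:dense} with $q=\Delta-1$.

Claim~\ref{clm:classes} can now fail only if, in its proof, $K\setminus U$ has exactly $q+2$ vertices and its complement has exactly $q$ odd components.
Since $G$ has no $K_{q+1}$, this means that $K\setminus U$ is a clique of size $q-1$ joined to an independent set of size $3$.
The vertices of the clique have no further neighbours, so $U=\varnothing$ by Lemma~\ref{lem:decomp}(ii).
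We make the independent set one class. Then $\sigma=0$ and $e\le6/q$.

A class of size $3$ matters only in the choice of exempt colours, and hence only when $u>0$.
In that case each of the $q+2$ lists misses at least $u$ of the $q+u$ colours of $S$, and each such colour is missed by at most $\tau q$ lists.
It follows that some $u$ colours are each missed by at least two lists.
For $u=1$ this is the pigeonhole principle. For $u\ge2$, the number of such colours is at least $(u(q+2)-(q+u))/(\tau q)\ge u$.

Declare these same $u$ colours exempt for every exceptional class. Rule~(3) then follows from rule~(2).
An exempt colour $B$ lies in at most $q$ lists on $K$, so $|B|+|Z_B|\le q$.
Redefine $h_B=0$ for these colours, so that $|U_B|\ge|B|+h_B$ still holds.
This lowers $N$ by at most $u\tau q$, so~\eqref{eq:holes} remains valid.
The rest of the proof is unchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
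Put $q=\Delta-2$. Let $G$ be complete $q$-partite, with one part of size $3$, one of size $2$, and $q-2$ singletons.
Its maximum degree is $q+2$, and $\chi_\ell(G)=\chi(G)=q$ by the theorem of Noel, Reed and Wu~\cite{NRW}, since $G$ has at most $2q+1$ vertices.

Each list is $[q+1]$ with one colour removed.
The part of size $3$ omits $1$, $2$ and $3$ in turn, the part of size $2$ omits $1$ and $2$, and the singletons omit $4,\dots,q+1$.
Suppose that there is a packing.
Different parts use any given colour at disjoint sets of indices.
So the part of size $3$ uses each $c\in\{1,2,3\}$ at a single index $i_c$, and each other colour at one or two indices.
The indices $i_1,i_2,i_3$ are distinct, as any two of these colours share a list in that part.

Regard each colour $c\ge4$ as an edge or loop on the one or two indices at which the part of size $3$ uses it.
The vertex omitting $1$ matches these edges bijectively to incident indices outside $\{i_2,i_3\}$.
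So each component $Q$ of this multigraph on $[q]$ satisfies
\[ |V(Q)|-|E(Q)|=|V(Q)\cap\{i_2,i_3\}|. \]
The same holds for $\{i_1,i_3\}$ and $\{i_1,i_2\}$.
Hence the component containing $i_1$ contains all three indices, and has two more vertices than edges. This is impossible in a connected multigraph.
\end{proof}

\section{Concluding remarks}

Our results need $\Delta$ to be very large, and the conjecture $\pack\le\Delta+1$ remains open for the degrees that they miss, beginning with $\Delta=4$.
The cubic example of~\cite{CCDK2} shows that the Brooks-type statement needs some lower bound on $\Delta$.

\begin{problem}
Does $\pack(G)\le\max\{\omega(G),\Delta(G)\}$ hold whenever $\Delta(G)\ge4$?
\end{problem}

The polylogarithmic factor in Theorem~\ref{thm:half} arises because we ask every test and every site to behave well at once.
We know of no obstruction to the full analogue of Reed's conjecture.

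\begin{problem}
Does every graph satisfy $\pack(G)\le\lceil(\Delta(G)+1+\omega(G))/2\rceil$?
\end{problem}

Finally, we have not addressed the conjecture of~\cite{CCDK2} that the correspondence packing number is at most $2\lceil(\Delta+1)/2\rceil$.
In a correspondence-cover, the cells of a near-clique need not fall into columns, and parity obstructions appear that have no counterpart in Section~\ref{sec:dense}.

\end{document}
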